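\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\mathfrak D}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Extensions of reducibly geometrically finite groups]{Hierarchically Hyperbolic Extensions of Reducibly Geometrically Finite Groups}
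\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reducibly geometrically finite subgroup of the mapping class group of a closed surface. We prove that the surface group extension of $G$ is a hierarchically hyperbolic group if and only if the extension of each peripheral subgroup is. We assume one condition on subsurface projections. It is automatic if the peripheral subgroups have infinite normal abelian subgroups, and also if they are well separated in the curve graph. In particular, the extension is hierarchically hyperbolic whenever the peripheral subgroups are cyclic groups generated by arbitrary reducible classes, or are multicurve stabilizers. This generalizes the theorem of Dowdall, Durham, Leininger, Russell and Sisto on parabolically geometrically finite groups with cyclic peripherals.
\end{abstract}

\maketitle

\section{Introduction}

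Let $S$ be a closed oriented surface of genus at least two, and let $\dot S$ be $S$ with one puncture. The Birman exact sequence assigns to each subgroup $G<\Mod(S)$ its preimage $\Gamma_G<\Mod(\dot S)$, which is an extension
\[1\to\pi_1S\to\Gamma_G\to G\to 1.\]
By theorems of Farb--Mosher \cite{FM} and Hamenst\"adt \cite{Ham05}, the group $\Gamma_G$ is hyperbolic exactly when $G$ is convex cocompact. Mosher asked for a similar correspondence for geometrically finite subgroups \cite{Mos}, and the geometry that has emerged on the side of the extension is hierarchical hyperbolicity. The group $\Gamma_G$ is a hierarchically hyperbolic group (HHG) when $G$ is a finitely generated Veech group \cite{DDLS,Bon} or the stabilizer of a multicurve \cite{Rus}. Recently, Dowdall, Durham, Leininger, Russell and Sisto proved the same for every parabolically geometrically finite (PGF) group with cyclic peripherals \cite[Theorem 1.2]{DDLRS}.

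The peripheral subgroups of a PGF group are virtually groups of multitwists. Allowing arbitrary reducible peripheral subgroups gives the much larger class of \emph{reducibly geometrically finite} (RGF) groups \cite{Uda,ABDHMW}. Question 1.8 of \cite{DDLRS} asks which conditions on the peripheral subgroups of an RGF group make its extension hierarchically hyperbolic. We show that the weakest conceivable condition is the right one, provided that $G$ has \emph{isolated subsurfaces}. This means that no proper subsurface has a large projection from, or an infinite stabilizer in, two different peripheral cosets (Definition \ref{def:isolated}).

\begin{theorem}\label{thm:main}
Let $G<\Mod(S)$ be reducibly geometrically finite relative to $\cH$, with isolated subsurfaces. Then $\Gamma_G$ is a hierarchically hyperbolic group if and only if $\Gamma_H$ is a hierarchically hyperbolic group for every $H\in\cH$.
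\end{theorem}

Nothing is assumed about the form of the hierarchically hyperbolic structures, or about their compatibility with the surface. The isolation hypothesis is automatic in two broad situations.

\begin{proposition}\label{prop:isolated}
An RGF group has isolated subsurfaces if either
\begin{enumerate}
\item each peripheral subgroup has an infinite normal abelian subgroup, or
\item the canonical reduction systems of any two distinct conjugates of peripheral subgroups are at distance at least $5$ in the curve graph.
\end{enumerate}
\end{proposition}

The first case includes all virtually abelian peripheral subgroups and all multicurve stabilizers. The second places no restriction on the individual peripheral subgroups. Combining these statements with \cite{HRSS} and \cite{Rus} gives an unconditional result.

\begin{corollary}\label{cor:main}
Let $G<\Mod(S)$ be reducibly geometrically finite. Suppose that each peripheral subgroup is either cyclic or of finite index in the stabilizer of a multicurve. Then $\Gamma_G$ is a hierarchically hyperbolic group.
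\end{corollary}

This contains \cite[Theorem 1.2]{DDLRS}, and a cyclic peripheral subgroup may now be generated by any reducible class, with any number of pseudo-Anosov components. It also answers \cite[Question 1.9]{DDLRS} affirmatively.

\subsection{Geometric finiteness and what remains open}
One would like to have Theorem \ref{thm:main} for every RGF group, and we have not been able to prove this. Isolation is used only in Proposition \ref{prop:common}, and we know of no RGF group for which it fails. The proof of Proposition \ref{prop:isolated} shows that a positive answer to the following question would remove the hypothesis from the ``if'' direction.

\begin{question}
Suppose that $H<\Mod(S)$ is reducible and $\Gamma_H$ is an HHG. Must every subsurface to which the $H$--orbit of a marking has sufficiently large projection have infinite stabilizer in $H$?
\end{question}

Theorem \ref{thm:main} is a reduction to the peripheral subgroups. It does not decide which reducible groups have hierarchically hyperbolic extensions.

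\subsection{Outline of the paper and summary of the proof}
The argument of \cite{DDLRS} uses an explicit structure on graph manifold groups, and the fact that the multicurves of distinct peripheral subgroups fill. We have neither, so we treat the peripheral extensions as black boxes.

Section \ref{sec:background} collects background. Section \ref{sec:combination} contains three general combination results. The main one, Theorem \ref{thm:shadows}, deduces hyperbolicity of a graph from two maps to hyperbolic graphs. It plays the role of the flaring theorems of \cite{MS,DDLRS}.

In Section \ref{sec:bundles} we model the fibers of $\Gamma_G$ on Sageev's construction \cite{Sag}. The key estimate says that a long segment of a fiber cannot become short in two different directions of $G$. We deduce that a certain cone-off $\E$ of $\Gamma_G$ is hyperbolic. The idea of detecting flaring in the curve graph of $\dot S$ is taken from \cite{DDLRS}. We also show that a short cycle in $\E$ splits into cycles in the peripheral extensions.

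In Section \ref{sec:hhg} we prove that the product regions of \emph{any} maximized structure on $\Gamma_G$ or $\Gamma_H$ are bounded in $\E$. The non-maximal domains can then be transferred in either direction, and only the maximal domain has to be rebuilt. The filling argument used there is modeled on Osin's relative isoperimetric inequalities \cite{Osi}. Our use of entry points of geodesics to define projections is in the spirit of \cite{DGO,BHMS}.

\section{Background}\label{sec:background}

\subsection{Conventions}
Graphs have edges of length one. They need not be locally finite and may have multiple edges. A set-valued map whose values have uniformly bounded diameter is treated as a map. To \emph{cone off} a subset is to join each pair of its points by a new edge. The words \emph{uniform} and \emph{bounded} refer to constants depending only on the data fixed at that point of the argument. The norm of an integral $1$--chain is its $\ell^1$--norm.

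\subsection{Curves and subsurfaces}
Fix a hyperbolic metric on $S$, a finite filling set $\mu$ of simple closed curves, and $\nu_0\in\mu$. Subsurfaces are connected and essential. We write $\C(Y)$ for the curve graph of a subsurface $Y$ other than a pair of pants, $\pi_Y$ for subsurface projection, and $d_Y$ for the diameter of the union of two projections. A curve \emph{cuts} $Y$ if its projection is nonempty. Curve graphs are hyperbolic \cite{MM1}. We use the following facts, for a uniform constant $M$.

\begin{enumerate}
\item[(S1)] If $Y\neq S$ and every vertex of a geodesic of $\C(S)$ cuts $Y$, then the geodesic has projection of diameter at most $M$ \cite{MM2}.
\item[(S2)] If $d_Z(g\mu,h\mu)>M$ and a component $\nu$ of $\partial Z$ cuts $Y$, then $\pi_Y(\nu)$ is within $M$ of a geodesic from $\pi_Y(g\mu)$ to $\pi_Y(h\mu)$. This is bounded geodesic image \cite{MM2} if $Z\subset Y$, and Behrstock's inequality \cite{Beh} otherwise.
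\item[(S3)] Let $\lambda$ be a minimal geodesic lamination filling the subsurface $Y$, which is an annulus if $\lambda$ is a closed curve. Let $\nu_n$ be curves that cut $Y$ and whose Hausdorff limit does not cross $\lambda$ transversely. Then $d_Y(\mu,\nu_n)\to\infty$. If $Y=S$, then $\nu_n$ converges to the point of $\partial\C(S)$ given by $\lambda$ \cite{Kla,Ham06}.
\item[(S4)] The mapping class group has a torsion-free normal subgroup of finite index whose subgroups are \emph{pure}. A pure group preserves each complementary component of its canonical reduction system. On each component it either acts trivially or contains a pseudo-Anosov \cite{Iva}.
\end{enumerate}

Let $h$ be reducible of infinite order. Its \emph{support curves} are the components of its canonical reduction system and the curves in the pseudo-Anosov components of a pure power. A closed geodesic, simple or not, whose free homotopy class is fixed by $h$ crosses no support curve. Each reduction curve bounds a subsurface $Z$, either a pseudo-Anosov component or a twisted annulus, with $d_Z(g\mu,h^jg\mu)\to\infty$ for all $g$.

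\subsection{RGF groups}

\begin{definition}[\cite{ABDHMW}]
A finitely generated group $G<\Mod(S)$ is \emph{reducibly geometrically finite} relative to a finite collection $\cH$ of reducible subgroups if it is hyperbolic relative to $\cH$, and the orbit map induces a quasi-isometric embedding $\theta\colon\hat G\to\C(S)$ of the coned-off Cayley graph.
\end{definition}

We discard finite peripheral subgroups, whose extensions are hyperbolic. We choose a finite generating set of $G$ containing generators of each $H\in\cH$, and write $d$ for the word metric. The graph $\hat G$ has a \emph{cone vertex} for each coset $v=gH$, joined to the elements of that coset. We take $\theta(g)=g\nu_0$. We write $H_v=gHg^{-1}$, and $\partial v$ for the canonical reduction system of $H_v$. For a vertex $a\ne v$ of $\hat G$, let $\pr_v(a)\subset v$ be the set of penultimate vertices of geodesics from $a$ to $v$. The following are standard \cite{Far,Bow,Osi}.

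\begin{enumerate}
\item[(R1)] There is $K_0$ such that, if $\pr_v(a)\cup\pr_v(a')$ has $d$--diameter greater than $K_0$, then every geodesic from $a$ to $a'$ passes through $v$.
\item[(R2)] For $v\ne w$, neighborhoods of the cosets $v$ and $w$ in $G$ have bounded intersection, and $H_v\cap H_w$ is finite. An infinite subgroup with bounded orbits in $\hat G$ lies in some $H_v$. In particular this applies to infinite reducible subgroups of $G$.
\end{enumerate}

\begin{definition}\label{def:isolated}
Given $K$, a coset $v$ \emph{claims} a proper subsurface $Y$ if $\diam\pi_Y(v\mu)>K$ or $\Stab_{H_v}(Y)$ is infinite. The group $G$ has \emph{isolated subsurfaces} if, for some $K$, no subsurface is claimed by two cosets.
\end{definition}

\begin{proof}[Proof of Proposition \ref{prop:isolated}]
If an $H$--invariant multicurve $\beta$ cuts $Y$, then $\pi_Y(H\mu)$ is uniformly bounded, because $i(h\mu,\beta)$ does not depend on $h\in H$.

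(1) Let $A$ be an infinite normal abelian subgroup of $H$, which we may take to be pure. Its canonical reduction system $\beta$ is $H$--invariant. If $\beta$ cuts $Y$, then $\pi_Y(H\mu)$ is uniformly bounded. Suppose next that $Y$ is a proper, non-peripheral subsurface of a component $Z$ of $S-\beta$ on which $A$ acts nontrivially. The stabilizer of $Z$ in $H$ normalizes an abelian group containing a pseudo-Anosov of $Z$, so its image in $\Mod(Z)$ is virtually cyclic. Orbits of a pseudo-Anosov have uniformly bounded projections to proper subsurfaces \cite{KL}, so again $\pi_Y(H\mu)$ is uniformly bounded. In all other cases $A$ preserves $Y$. Thus, for large $K$, a coset $v$ claims $Y$ only if $\Stab_{H_v}(Y)$ is infinite. By (R2), applied to $\Stab_G(Y)$, there is at most one such $v$.

(2) Let $K$ be large and suppose that $v$ claims $Y$. Either $\partial v$ does not cut $Y$, or some $h\in H_v$ of infinite order preserves $Y$. In the second case a reduction curve of $h$ is disjoint from both $\partial Y$ and $\partial v$. So $\partial Y$ is within $2$ of $\partial v$, and this holds for at most one $v$.
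\end{proof}

\subsection{Hierarchically hyperbolic groups}
We use the simplified axioms of \cite[Section 1.3]{BHS19}. A hierarchically hyperbolic structure on a graph consists of a set of \emph{domains} $U$, uniformly hyperbolic spaces $\C U$, and maps $\pi_U$ to these spaces. We write $d_U$ for distance after applying $\pi_U$. The following must hold for some $\kappa$.

\begin{enumerate}
\item[(A1)] Nesting $\nest$ is a partial order with a greatest element $\top$ and chains of bounded length. We write $\pnest$ for proper nesting. Orthogonality $\perp$ is a symmetric relation between incomparable domains, inherited by nested domains. If $U\nest T$ and some domain nested in $T$ is orthogonal to $U$, then all such domains are nested in one \emph{container} $W\pnest T$. Pairs that are neither comparable nor orthogonal are \emph{transverse}, written $\pitchfork$.
\item[(A2)] The maps $\pi_U$ are uniformly coarsely Lipschitz and coarsely onto. If $V\pnest U$ or $V\pitchfork U$, there is a set $\rho^V_U\subset\C U$ of diameter at most $\kappa$. If $V\nest V'$, then $\rho^V_U$ and $\rho^{V'}_U$ are $\kappa$--close whenever both are defined.
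\item[(A3)] (Consistency) If $U\pitchfork V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le\kappa$ for all $x$.
\item[(A4)] (Bounded geodesic image) If $V\pnest U$ and $d_V(x,y)>\kappa$, then every geodesic from $\pi_U(x)$ to $\pi_U(y)$ passes within $\kappa$ of $\rho^V_U$.
\item[(A5)] (Large links) Let $N=\kappa d_U(x,y)+\kappa$. There are at most $N$ domains $T_i\pnest U$, with $d_U(x,\rho^{T_i}_U)\le N$, such that each $V\pnest U$ with $d_V(x,y)>\kappa$ is nested in some $T_i$.
\item[(A6)] (Partial realization) Given pairwise orthogonal $V_j$ and $p_j\in\C V_j$, there is $x$ with $d_{V_j}(x,p_j)\le\kappa$, and with $d_U(x,\rho^{V_j}_U)\le\kappa$ whenever this is defined.
\item[(A7)] (Uniqueness) A bound on all $d_U(x,y)$ gives a bound on the distance from $x$ to $y$.
\end{enumerate}

An HHG is a group acting metrically properly and coboundedly on such a graph, preserving the structure, with finitely many orbits of domains. The projections may be taken exactly equivariant \cite{DHS}.

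The \emph{product region} $P_U$ is the set of $x$ for which $d_W(x,\rho^U_W)$ is at most a fixed large constant whenever it is defined. We use these facts.

\begin{enumerate}
\item[(H1)] The set $P_U$ is a uniformly quasi-isometrically embedded product $F_U\times E_U$ of quasigeodesic spaces. The factors record the coordinates nested in $U$ and orthogonal to $U$, respectively. The sets $F_U\times\{e\}$ and $\{f\}\times E_U$ are called \emph{slices}. If $U\nest V$ or $U\perp V$, then some slice $F_U\times\{e\}$ lies uniformly close to $P_V$ \cite[Section 5]{BHS19}.
\item[(H2)] The space $\C\top$ is quasi-isometric to the graph obtained by coning off every $P_U$ with $U\ne\top$ \cite[Corollary 2.9]{BHS17}.
\item[(H3)] In an HHG, each element of infinite order has a power that fixes some domain $W$ and is loxodromic on $\C W$ \cite{DHS}.
\end{enumerate}

For $R\geq0$ let
\[N_V(R)=\{x : d_V(x,y)>\kappa\text{ for some $y$ within $R$ of $x$}\}.\]
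In a Cayley graph, a given point lies in only finitely many of the sets $N_V(R)$, by (A5). Hence $N_V(R)$ is within bounded distance of $\Stab(V)$.

Call a structure \emph{maximized} if $F_U$ and $E_U$ are unbounded for every $U\neq\top$. The next lemma is \cite[Corollary 3.8]{ABD}. That construction adds containers, by the method of the appendix of Berlyne and Russell. We spell out how to do this with finitely many orbits.

\begin{lemma}\label{lem:max}
Every HHG has a maximized HHG structure.
\end{lemma}

\begin{proof}
Let $\D$ be the set of non-maximal domains with both factors unbounded. By the proof of \cite[Theorem 3.7]{ABD}, the set $\D$, together with a new maximal domain $\top$, satisfies all the axioms except possibly the existence of containers in $\top$.

Let $\V$ be a nonempty set of pairwise orthogonal minimal elements of $\D$, such that some domain of $\D$ is orthogonal to all of $\V$. Add a domain $D_\V$ whose hyperbolic space is a point. The domains nested in it are those of $\D$ orthogonal to all of $\V$, and the $D_{\V'}$ with $\V'\supset\V$. The domains orthogonal to it are the members of $\V$. For an old domain $W$, let $\rho^{D_\V}_W$ be the union of those $\rho^V_W$, $V\in\V$, that are defined.

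Write $D_\emptyset=\top$. A container for $U\in\D$ in $D_\V$ is $D_{\V\cup\{V\}}$, where $V\nest U$ is minimal. A container for $D_{\V'}$ in $D_\V$ is $D_{\V\cup\{V\}}$, where $V$ is minimal and orthogonal to $\V'$. By (A6), orthogonal domains have close $\rho$--sets, and this gives (A2) and (A6) for the new domains.

The only other axiom that is not immediate is (A5) for $D_\V$. Fix $x,y$. We show by induction on a domain $T$ of the original structure that the domains $U\nest T$ orthogonal to $\V$, with $d_U(x,y)$ large, are nested in boundedly many domains orthogonal to $\V$. This is clear if $T$ is orthogonal to $\V$ or nested in a member of $\V$. Otherwise some $\rho^V_T$ with $V\in\V$ is defined, and each $\rho^U_T$ is close to it. By (A4) we may replace $x,y$ by points of a hierarchy path between them that project near $\rho^V_T$, changing each $d_U(x,y)$ by a bounded amount. Then (A5) gives boundedly many smaller domains, to which induction applies.

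Finally, if $V$ is minimal, then $F_V$ is quasi-isometric to the unbounded space $\C V$. So $P_V\subset N_V(R)$ for a uniform $R$. The product regions of the members of $\V$ have a common point by (A6), so there are finitely many orbits of sets $\V$.
\end{proof}

\section{Combination theorems}\label{sec:combination}

\subsection{Hyperbolicity criteria}
Hume and Mackay proved that a connected graph which is not hyperbolic contains arbitrarily long $18$--bi-Lipschitz embedded cycles \cite[Proposition 5.1]{HM}. We use this twice. The first use is a well-known homological criterion.

\begin{lemma}\label{lem:filling}
A connected graph is hyperbolic if and only if, for some $C$, every closed path of length $N$ is, as a $1$--chain, a sum of at most $CN$ closed paths of length at most $C$.
\end{lemma}

\begin{proof}
For necessity see \cite[III.H.2]{BH}. For sufficiency, cut a long $18$--bi-Lipschitz cycle of length $N$ into four nearly equal arcs $A_1,\dots,A_4$, and put $t=N/100$. The Lipschitz map
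\[y\mapsto(\min\{t,d(y,A_1)\},\min\{t,d(y,A_2)\})\in\mathbb R^2\]
takes the cycle once around the boundary of $[0,t]^2$. Signed area is additive on cycles, and is bounded on closed paths of length at most $C$. So $t^2=O(N)$, which bounds $N$.
\end{proof}

\begin{theorem}\label{thm:shadows}
Let $\Y$ be a connected graph, and let $\phi\colon\Y\to\Z$ and $\psi\colon\Y\to\Z'$ be coarsely Lipschitz maps to hyperbolic graphs. Suppose given a family of edge paths in $\Y$, called \emph{tracks}, which contains all edges and is closed under taking subpaths. Assume the following.
\begin{enumerate}
\item The composition of each track with $\phi$ is a uniform quasigeodesic.
\item For each $R$ there is $C$ such that two tracks of length at least $C$, whose $\phi$--images are at Hausdorff distance at most $R$, come within $C$ of each other in $\Y$.
\item Any two vertices $a,b$ are joined by a concatenation of $O(d(\psi a,\psi b)+1)$ tracks.
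\end{enumerate}
Then $\Y$ is hyperbolic.
\end{theorem}

\begin{proof}
For a track $\tau$, let $f_\tau\colon\Y\to\tau$ be $\phi$ followed by closest point projection to $\phi(\tau)$. We measure distances in $\tau$ by its parameter. By (1), (2) and the hyperbolicity of $\Z$, there is an integer $C_1\geq1$ with this property:
\begin{itemize}
\item[($*$)] if $\tau'$ is a track from $a$ to $b$, then every subpath of $\tau$ of length $C_1$ between $f_\tau(a)$ and $f_\tau(b)$ comes within $C_1$ of $\tau'$.
\end{itemize}

\emph{Step 1: tightening.} Suppose that $a,b$ are joined by $n\ge1$ tracks. Among all sequences of at most $n$ tracks leading from $a$ to $b$ with gaps at most $C_1$, take one of least total length. No interior vertex of a member $\tau$ is within $C_1$ of another member, since otherwise we could take a shortcut. By ($*$), the map $f_\tau$ sends the two ends of each other member to within $C_1+1$ of each other. So $f_\tau(a)$ and $f_\tau(b)$ are within $O(n)$ of the two ends of $\tau$. Therefore $\tau$ has length $O(n+d(\phi a,\phi b))$, and
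\begin{equation}\label{eq:poly}
d_\Y(a,b)=O\big(n\,(n+d(\phi a,\phi b))\big).
\end{equation}

\emph{Step 2: a triangulation.} Suppose that $\Y$ is not hyperbolic, and let $\gamma$ be an $18$--bi-Lipschitz cycle of very large length $N$. Approximate the $\psi$--images of its vertices by points of a tree, with additive error $O(\log N)$ \cite[Chapitre 2]{GH}. In a closed polygon in a tree, the two neighbors of a vertex farthest from a fixed root are no farther apart than the longest side. Removing such vertices one at a time triangulates the polygon $\gamma$ by diagonals of $\psi$--length $O(\log N)$. By (3), the ends of each diagonal are joined by $n=\lceil C\log N\rceil$ tracks, for a uniform $C$.

Some diagonal $ab$ cuts $\gamma$ into two arcs of length at least $N/3$. Then $d_\Y(a,b)\geq N/54$. Step 1 gives a track $\tau$ of length at least a uniform multiple of $N/n$, such that $f_\tau(a)$ and $f_\tau(b)$ are within $O(n)$ of its ends.

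\emph{Step 3: a window.} Call a vertex of $\gamma$ \emph{high} if its $\phi$--image is farther than $\sqrt N$ from $\phi(\tau)$. The high vertices lie in $O(\sqrt N)$ arcs of $\gamma$ whose images stay $\sqrt N/2$ away from $\phi(\tau)$. A geodesic of $\Z$ between two points of such an image lies within $O(\log N)$ of it, and so stays far from $\phi(\tau)$. Thus each of these arcs has bounded $f_\tau$--image. Since $n\sqrt N=o(N/n)$, the middle third of $\tau$ contains a subpath $\omega$ of length $C_1n$ to which no high vertex projects.

Say that a side or diagonal \emph{straddles} if its ends project to different components of $\tau-\omega$. The diagonal $ab$ straddles, and no side does. If a diagonal straddles, then by ($*$) one of its $n$ tracks comes within $C_1$ of $\omega$.

Start at $ab$ and move into the triangle on one side of it. If the third vertex does not project into $\omega$, then one of the other two edges straddles, and we cross that edge and continue. We must stop at a vertex $c$ with $f_\tau(c)\in\omega$, lying in a triangle with a straddling edge. So $c$ is joined to $\omega$ by $O(n)$ tracks, and $c$ is not high. The other side of $ab$ gives a vertex $c'$ with the same properties.

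Now \eqref{eq:poly} gives $d_\Y(c,c')=O(n\sqrt N)$. But each arc of $\gamma$ from $c$ to $c'$ passes through $a$ or $b$. Applying $f_\tau$, both arcs have length at least a uniform multiple of $N/n$. For large $N$ this contradicts the bi-Lipschitz property.
\end{proof}

\subsection{Rebuilding the maximal domain}
Let a group $\Lambda$ act metrically properly and coboundedly on a connected graph $\Y$. Let $\D$ be a $\Lambda$--set with finitely many orbits, with invariant relations making $\D\cup\{\top\}$ satisfy (A1). Suppose given equivariant families, indexed by $U\in\D$, of uniformly hyperbolic spaces $\C U$, uniformly coarsely Lipschitz maps $r_U\colon\Y\to\C U$, and nonempty sets $P_U\subset\Y$. Let $(\hat\Y,\hat d)$ be obtained by coning off every $P_U$.

\begin{proposition}\label{prop:top}
The group $\Lambda$ is an HHG if the following hold for some $\kappa\ge1$.
\begin{enumerate}
\item[(T1)] The graph $\hat\Y$ is hyperbolic.
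\item[(T2)] If $U,V$ are not transverse, then $d_\Y(P_U,P_V)\le\kappa$. If $V\pitchfork U$ or $V\pnest U$, then $r_U(P_V)$ has diameter at most $\kappa$.
\item[(T3)] With $r_U(P_V)$ in the role of $\rho^V_U$, the maps $r_U$ satisfy (A4) and (A5) for $U\in\D$. For pairwise orthogonal $V_j\in\D$ and $p_j\in\C V_j$, there is $x$ within $\kappa$ of every $P_{V_j}$ with $r_{V_j}(x)$ within $\kappa$ of $p_j$.
\item[(T4)] For each $t$, the maps $r_U$ satisfy (A3), with a constant depending on $t$, at points $\hat d$--within $t$ of both $P_U$ and $P_V$.
\item[(T5)] For each $t$, the distance $d_\Y(x,y)$ is bounded in terms of $t$ whenever $\hat d(x,y)\le t$ and $d(r_Ux,r_Uy)\le t$ for all $U\in\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta\ge1$ be a hyperbolicity constant for $\hat\Y$, and fix an integer $R\geq\kappa+20\delta$. By (T2), $r_U$ is uniformly coarsely Lipschitz along paths of $\hat\Y$ that stay outside the $(\kappa+1)$--neighborhood of $P_U$.

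If $\hat d(x,P_U)\le R$, put $\pi_U(x)=r_U(x)$. Otherwise let $\pi_U(x)$ be the $r_U$--image of the set of points at distance $R$ from $P_U$ on shortest paths from $x$ to $P_U$. These maps are equivariant and have three properties.

\begin{enumerate}
\item[(i)] \emph{If a geodesic $[x,y]$ stays $2R$ away from $P_U$, then $\pi_U(x)\cup\pi_U(y)$ is uniformly bounded.} Indeed, the points defining these sets are within $10\delta$ of each other.
\item[(ii)] \emph{On the $t$--neighborhood of $P_U$ in $\hat\Y$, the maps $\pi_U$ and $r_U$ differ by an amount bounded in terms of $t$.} To see this, follow a shortest path to $P_U$.
\item[(iii)] \emph{Given $x,U,t$, there is $x'$ with $\hat d(x',P_U)\le t+2R+2$ such that, for every $V$ with $\hat d(P_U,P_V)\le t$, the distance from $\pi_V(x)$ to $r_V(x')$ is bounded in terms of $t$.} Take the first point on a shortest path from $x$ to $P_U$ that satisfies the inequality, and use (i) and (ii).
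\end{enumerate}

By (i) and (ii), the $\pi_U$ are uniformly coarsely Lipschitz on $\Y$. Put $\C\top=\hat\Y$, $\rho^V_\top=P_V$ and $\rho^V_U=\pi_U(P_V)$. The last set is uniformly bounded, by (i) if $P_V$ is far from $P_U$, and by (ii) and (T2) otherwise. The rest of (A2), and (A6), follow from (T2), (T3) and the Lipschitz property.

Axiom (A4) for $\top$ is (i). Axioms (A4) and (A5) for $U\in\D$ follow from (iii) and (T3).

For (A3), suppose first that $\hat d(P_U,P_V)>10R$, and that $x$ is at least as close to $P_V$ as to $P_U$. A shortest path from $x$ to $P_V$ then stays $2R$ away from $P_U$, and (i) applies. If $\hat d(P_U,P_V)\le10R$, use (ii), (iii) and (T4).

For (A5) at $\top$, take a geodesic $[x,y]$ in $\hat\Y$. For each of its cone edges choose a set $P_V$ containing that edge. Suppose that $d_U(x,y)$ is large. By (i) and (ii), one of the boundedly many edges near $P_U$ has large $r_U$--image. This is a cone edge, and (T2) shows that $U\nest V$ or $U\perp V$ for its domain $V$. So the chosen domains and their containers in $\top$ are as required.

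Finally, suppose that all $d_U(x,y)$ are at most $t$, including $\hat d(x,y)$. Then $d(r_Ux,r_Uy)$ is bounded in terms of $t$. This follows from (ii) if $\hat d(x,P_U)\le t+R$, and from the Lipschitz property of $r_U$ along $[x,y]$ otherwise. So (T5) gives (A7).
\end{proof}

\section{Hyperbolic bundles over RGF groups}\label{sec:bundles}

From now on $G$ is RGF with isolated subsurfaces, $\Gamma=\Gamma_G$, and $\Gamma_v=\Gamma_{H_v}$.

\subsection{The fibers}
A \emph{wall} is a lift to $\mathbb H^2$ of a simple closed geodesic. Its \emph{sides} are the two open arcs of $\partial\mathbb H^2$ between its endpoints. The group $\Mod(\dot S)$ acts on $\pi_1S$, hence on the circle, and permutes the walls. An \emph{orientation} is a choice of one side of every wall such that any two chosen sides intersect. A point $z\in\mathbb H^2$ on no wall determines an orientation $u_z$. So does a point on exactly one wall, after a side of that wall is chosen.

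For orientations $p,q$, let $W(p,q)$ be the set of walls on which they differ. Let $\ell_\nu(p,q)$ be the number of lifts of the curve $\nu$ in $W(p,q)$. Let $\U$ be the set of orientations at finite $\ell_\nu$--distance from the $u_z$ for every $\nu$. Equivalently, they determine a vertex of the tree $T_\nu$ dual to the lifts of $\nu$, for every $\nu$. The set $\U$ is $\Mod(\dot S)$--invariant.

For $g\in G$, a \emph{$g$--wall} is a lift of a curve of $g\mu$. Let $\ell_g(p,q)$ be the number of $g$--walls in $W(p,q)$.

\begin{lemma}\label{lem:fiber}
The following hold for points of $\U$.
\begin{enumerate}
\item Every intersection $W(p,q)\cap W(p',q')$ has the form $W(p'',q'')$.
\item If $\ell_g(p,q)=n\ge1$, there is a \emph{monotone path} $p=u_0,\dots,u_n=q$. This means that $\ell_g(u_i,u_j)=|i-j|$ and $W(u_i,u_j)\subset W(p,q)$ for all $i,j$.
\item There is a quasi-isometry $z\colon(\U,\ell_1)\to\mathbb H^2$ such that $u$ orients towards $z(u)$ every wall that is farther than a uniform constant from $z(u)$.
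\item We have $\ell_g\le C(\ell_h+1)$, where $C$ depends only on $d(g,h)$.
\item The quantity $\ell_g(p,q')+\ell_g(q,p')-\ell_g(p,p')-\ell_g(q,q')$ equals $2(n_+-n_-)$. Here $n_+$ counts the $g$--walls separating $\{p,p'\}$ from $\{q,q'\}$, and $n_-$ counts those separating $\{p,q'\}$ from $\{q,p'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Majority vote among three orientations is an orientation. Take the majorities of $p,q,p'$ and of $p,q,q'$.

(2) Assume $n>1$. Among the sides that $q$ chooses for the $g$--walls in $W(p,q)$, take one, $\mathfrak h$, that is maximal under inclusion. Obtain $u_1$ from $p$ by reversing each wall whose chosen side is disjoint from $\mathfrak h$. The new sides contain $\mathfrak h$ and the unchanged ones meet it, so $u_1$ is an orientation. Every reversed wall lies in $W(p,q)$, and by maximality exactly one $g$--wall is reversed. Now induct.

(3) The restriction of $u$ to the $1$--walls is a vertex of Sageev's cube complex, and $\ell_1$ is the graph metric there. Since $\mu$ fills, $\pi_1S$ acts on this complex properly and cocompactly \cite{Sag}. So we can choose $z(u)$ with $\ell_1(u,u_{z(u)})$ bounded, and $z$ is a quasi-isometry. Every geodesic segment of some fixed length crosses a $1$--wall at an angle bounded away from zero. Hence a wall far from $z(u)$ is separated from it by many $1$--walls. One of these is oriented by $u$ towards $z(u)$, and this forces the orientation of the given wall.

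(4) By (3), each wall of $W(p,q)$ passes uniformly close to the segment $[z(p),z(q)]$. This proves the claim for $h=1$, and equivariance gives the general case.

(5) Check the contribution of each wall.
\end{proof}

When $\ell_g(p,q)=0$, we regard the single step from $p$ to $q$ as a monotone path.

\subsection{Short pairs}

\begin{definition}\label{def:short}
A pair $(p,q)$ is \emph{short at} $g\in G$ if $\ell_g(p,q)\le1$. It is \emph{short at} a cone vertex $v$ if either
\begin{itemize}
\item it is short at some $g\in v$, or
\item there is $h\in H_v$ of infinite order with $\ell_\nu(p,q)\le1$ for every support curve $\nu$ of $h$.
\end{itemize}
Let $\ell_v$ be the graph metric on $\U$ whose edges are the pairs that are short at $v$.
\end{definition}

Shortness passes from a pair to any pair with a smaller set of walls. If $(p,q)$ is short at a vertex $a$ of $\hat G$, then $\ell_\nu(p,q)\le1$ for some curve $\nu$ uniformly close to $\theta(a)$. In the last case of the definition, take a reduction curve of $h$, which is disjoint from $\partial v$.

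\begin{proposition}\label{prop:common}
Let $m\in G$ lie on a geodesic of $\hat G$ from $a$ to $b$.
\begin{enumerate}
\item If $(p,q)$ is short at $a$ and $(p',q')$ is short at $b$, then $W(p,q)\cap W(p',q')$ contains a uniformly bounded number of $m$--walls.
\item For each $R$ there is $C$ with the following property. Suppose that $m$ is at least $C$ from $a$ and from $b$ in $\hat G$. Suppose that $\ell_\nu(p,q)\le1$ and $\ell_{\nu'}(p',q')\le1$, for curves $\nu,\nu'$ within $R$ of $\theta(a),\theta(b)$ respectively. Then $W(p,q)\cap W(p',q')$ contains at most $C$ $m$--walls.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fiber}(1) we may assume that the two pairs are equal. Suppose that either statement fails. After translating by $\Gamma$, we have $m=1$, geodesics $[a_n,b_n]$ through $1$, and pairs with $\ell_1(p_n,q_n)\to\infty$. In case (2), the vertices $a_n$ and $b_n$ also go to infinity in $\hat G$. Translating by $\pi_1S$, we may assume that the segments $[z(p_n),z(q_n)]$ converge to a complete geodesic $\sigma$. We pass to subsequences freely.

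\emph{Step 1: there is a subsurface $Y$ with the following property.}
\begin{itemize}
\item[($\dagger$)] If the curves $\nu_n$ cut $Y$ and $\ell_{\nu_n}(p_n,q_n)\le1$, then $d_Y(\mu,\nu_n)\to\infty$. If $Y=S$, then the $\nu_n$ converge to a point of $\partial\C(S)$ that depends only on $\sigma$.
\end{itemize}
Let $\Omega$ be the $\omega$--limit set of the projection of $\sigma$ to the unit tangent bundle of $S$. Suppose that $\ell_{\nu_n}(p_n,q_n)\le1$ and that $L$ is a Hausdorff limit of the $\nu_n$. By Lemma \ref{lem:fiber}(3), at most one lift of a leaf of $L$ crosses $\sigma$. So $L$ crosses no geodesic of $\Omega$.

Fix a geodesic of $\Omega$. If it is simple, its closure contains a minimal lamination. Let $Y$ be the subsurface filled by that lamination, and apply (S3). If it is not simple, it contains an embedded essential loop, and we let $Y$ be an annulus about this loop. The leaves of $L$ are simple, so $L$ is disjoint from the loop. Then $\nu_n$ does not cut $Y$ for large $n$, and ($\dagger$) holds vacuously.

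\emph{Step 2: $Y\ne S$.} There are curves at bounded distance from $\theta(a_n)$, and from $\theta(b_n)$, to which ($\dagger$) would apply. Both sequences would converge to the same point of $\partial\C(S)$. This is impossible, because $\nu_0$ lies on a uniform quasigeodesic from $\theta(a_n)$ to $\theta(b_n)$.

\emph{Step 3: for large $n$, a cone vertex of $[1,a_n]$ claims $Y$.} We first show that either $a_n$ itself claims $Y$, or there are $g_n\in G$, equal to $a_n$ or in the coset $a_n$, with
\begin{equation}\label{eq:large}
d_Y(\mu,g_n\mu)\to\infty.
\end{equation}
In case (2), this follows from ($\dagger$) and (S1), since $\theta(a_n)$ is far from $\partial Y$. If $(p_n,q_n)$ is short at such an element $g_n$, apply ($\dagger$) to a curve of $g_n\mu$ that cuts $Y$.

It remains to treat pairs that are short at a cone vertex $a_n$ because of an element $h_n$, which we may take to be pure. There are three possibilities.
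\begin{itemize}
\item No support curve of $h_n$ cuts $Y$. Then $h_n$ preserves $Y$, so $a_n$ claims $Y$.
\item The subsurface $Y$ is a non-peripheral subsurface of a pseudo-Anosov component of $h_n$, possibly the whole component. Then some support curve $\nu_n$ cuts $Y$ with $d_Y(\mu,\nu_n)$ bounded. If $Y$ is not an annulus, take a fixed curve in $Y$. If it is, take a crossing curve in the component and twist it about $Y$. This contradicts ($\dagger$).
\item A reduction curve $\nu_n$ of $h_n$ cuts $Y$, so that $d_Y(\mu,\nu_n)\to\infty$. Apply (S2) to $g\mu$ and $h_n^jg\mu$, where $g\in a_n$ and $j$ is large. It shows that $\pi_Y(\nu_n)$ is close to a geodesic between their projections. So one of $g$, $h_n^jg$ serves as $g_n$.
\end{itemize}

Now assume \eqref{eq:large}. List the elements of $G$ on $[1,a_n]$, followed by $g_n$, as $1=g^0,\dots,g^l=g_n$. Their images in $\C(S)$ form a uniform quasigeodesic starting at $\nu_0$. By (S1) there is $j$, independent of $n$, such that $d_Y(g^j\mu,g^l\mu)$ is bounded if $l>j$. So $d_Y(g^i\mu,g^{i+1}\mu)\to\infty$ for some $i<j$. This step is not a generator, so it passes through a cone vertex of $[1,a_n]$. That vertex claims $Y$.

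In the same way, a cone vertex of $[1,b_n]$ claims $Y$. The two cone vertices are distinct, which contradicts isolation.
\end{proof}

\subsection{Hyperbolicity of the bundle}
Let $X$ be the graph with vertex set $G\times\U$ and two kinds of edges. We join $(g,u)$ to $(gs,u)$ for each generator $s$, and we join $(g,p)$ to $(g,q)$ when $(p,q)$ is short at $g$. Let $X_v$ be the subgraph spanned by $v\times\U$. By Lemma \ref{lem:fiber}, the actions of $\Gamma$ on $X$ and of $\Gamma_v$ on $X_v$ are metrically proper and cobounded. In particular, the inclusions $X_v\to X$ are uniformly proper.

Fix an integer $k\ge1$. Obtain $\E$ from $X$ by adding a new edge, called a \emph{$v$--edge}, between $(g,p)$ and $(h,q)$ whenever $g,h\in v$ and $\ell_v(p,q)\le k$. Constants below may depend on $k$.

\begin{theorem}\label{thm:E}
The graph $\E$ and the spaces $(\U,\ell_v)$ are hyperbolic.
\end{theorem}

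\begin{proof}
Let $\mathcal F$ be the graph on $\U$ whose edges are the pairs that are short at some vertex of $\hat G$. Both $\mathcal F$ and $(\U,\ell_v)$ arise by adding edges to a hyperbolic fiber of $X$. The ends of a new edge are joined in the fiber by a monotone path. This path is a geodesic, and has diameter one in the new graph. Such an enlargement of a hyperbolic graph is hyperbolic, by Kapovich and Rafi \cite[Proposition 2.5]{KR}.

We apply Theorem \ref{thm:shadows} to $\E$, with $\psi\colon\E\to\mathcal F$ given by $(g,u)\mapsto u$. The tracks are the single edges, and the paths $(g_i,u)$ where $u$ is fixed and the $g_i$ are the successive elements of $G$ on a geodesic of $\hat G$. Each edge of $\mathcal F$ is the image of an edge of $\E$, so hypothesis (3) holds.

To define $\phi$ we use the description of $\C(\dot S)$ due to Kent, Leininger and Schleimer \cite{KLS}. The vertices that map to $\nu$ when the puncture is filled in are the vertices of $T_\nu$. Let $\Phi(\nu,u)$ be the one determined by $u\in\U$. Two vertices are adjacent exactly when they are adjacent in some $T_\nu$, or have the form $\Phi(\nu,u),\Phi(\nu',u)$ for distinct disjoint curves $\nu,\nu'$. Put
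\[\phi(g,u)=\Phi(g\nu_0,u).\]
This map is coarsely Lipschitz, by the remark after Definition \ref{def:short}. Composing it with the Lipschitz map $\C(\dot S)\to\C(S)$ gives $\theta(g)$, so hypothesis (1) holds.

For (2), take long tracks $\tau,\tau'$ with second coordinates $u,u'$, whose images are at Hausdorff distance at most $R$. For every vertex $(g,u)$ of $\tau$, the vertices $\Phi(g\nu_0,u)$ and $\Phi(g\nu_0,u')$ are within $2R$ of each other. Follow a path between them. This covers $W(u,u')$ by at most $4R+1$ sets $W(p,q)$, each having $\ell_\nu(p,q)\le1$ for some $\nu$ within $2R$ of $g\nu_0$.

Do this at both ends of $\tau$, and let $(m,u)$ be a middle vertex of $\tau$. Proposition \ref{prop:common}(2) bounds $\ell_m(u,u')$ in terms of $R$. Since $\theta$ is a quasi-isometric embedding, $(m,u')$ is within bounded distance of $\tau'$ in $\E$. This proves (2).
\end{proof}

\subsection{Exit segments and short cycles}
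Define $\Pi_v\colon X\to X_v$ by $\Pi_v(g,u)=(\pr_v(g),u)$. It is equivariant, and is the identity on $X_v$. It is not Lipschitz, and we now describe how it stretches edges.

Let $(p,q)$ be short at a vertex $a\ne v$, and let $m\in\pr_v(a)$. A monotone path from $p$ to $q$ in the fiber over $m$ is an \emph{exit segment} of $X_v$ \emph{based at} $m$. Its \emph{walls} are those of $W(p,q)$. Subpaths of exit segments are exit segments.

\begin{lemma}\label{lem:exit}
There is $C$ such that the following hold.
\begin{enumerate}
\item An exit segment based at $m$ shares at most $C$ $m$--walls with any pair that is short at $v$. Consequently, exit segments are uniform quasigeodesics for $\ell_v$.
\item Exit segments based at $m$ and $m'$, with $d(m,m')>K_0$, share at most $C$ $m$--walls.
\item If $x,x'$ span an edge of $\E$ that is not a $v$--edge, then $\Pi_v(x)$ and $\Pi_v(x')$ are joined by at most $C$ exit segments and edges of $X_v$.
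\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertex $m$ lies on a geodesic from $a$ to $v$, so Proposition \ref{prop:common}(1) applies. For a pair $(p,q)$ on the segment, each wall of $W(p,q)$ is a wall of some step of an $\ell_v$--geodesic from $p$ to $q$. So $\ell_m(p,q)\le C\ell_v(p,q)$.

(2) By (R1), the vertex $v$ lies on a geodesic between the corresponding vertices $a,a'$. Hence so does $m$, for a suitable choice of geodesic. Apply Proposition \ref{prop:common}(1).

(3) By (R1), adjacent vertices of $\hat G-\{v\}$ have uniformly close projections. The second coordinates of $x,x'$ are either equal, or joined by at most $k$ pairs that are short at one vertex $a\ne v$. This vertex is equal or adjacent to both first coordinates.
\end{proof}

\begin{lemma}\label{lem:cycles}
For each $n$ there is $C$ with the following property. Let $c$ be a closed path of length at most $n$ in $\E$, and let $v$ be a cone vertex. Then there is a $1$--chain in $X_v$, of norm at most $C$, whose sum with the $v$--edges of $c$ is a cycle.
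\end{lemma}

\begin{proof}
By Lemma \ref{lem:exit}(3), applying $\Pi_v$ gives a polygon with boundedly many sides. The sides are the $v$--edges of $c$, edges of $X_v$, and exit segments. Suppose there is a sequence of counterexamples. Pass to a subsequence in which the polygons have the same combinatorial type, and each of the finitely many distances considered below either stays bounded or tends to infinity. It suffices to show that the boundaries of the exit segments sum to zero, once corners at bounded distance in $X_v$ are identified.

Choose an exit segment, based at $m$. Color red all the exit segments based at bounded distance from $m$, and color the other sides blue. It suffices to treat the red sides. By Lemma \ref{lem:exit}(1),(2) and Lemma \ref{lem:fiber}(1),(4), a red side and a blue side share boundedly many $m$--walls.

Forget the first coordinates, and approximate the corners in the hyperbolic space $(\U,\ell_m)$ by a finite tree, with bounded additive error. Regard the images of the corners, and the branch points, as its vertices. Each side of the polygon becomes a geodesic in the tree. By Lemma \ref{lem:fiber}(5), a red geodesic and a blue geodesic have bounded overlap. So an edge of the tree of unbounded length is crossed by sides of only one color.

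The polygon is closed, so its signed crossing number with each edge is zero. Hence the red sides alone have signed crossing number zero with each edge of unbounded length. It follows that their boundary has total coefficient zero on each component of the complement of these edges. Red corners in one component are at bounded distance in $X_v$, as required.
\end{proof}

\section{Hierarchical hyperbolicity of extensions of RGF groups}\label{sec:hhg}

\subsection{Product regions}
The first lemma concerns an arbitrary subgroup $J<\Mod(S)$. We regard $\Gamma_J$ as a group of automorphisms of $\pi_1S$. For an infinite subgroup $K<\Gamma_J$, take the canonical reduction system of a pure normal subgroup of finite index. Let $\dot Z(K)\subset\dot S$ be the complementary component containing the puncture. Filling in the puncture gives an essential subsurface $Z(K)\subset S$, possibly an annulus or all of $S$. Its fundamental group $A(K)<\pi_1S$, based at the puncture, is nontrivial and is normalized by $K$.

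\begin{lemma}\label{lem:elliptic}
Let $\Gamma_J$ have a maximized HHG structure, and let $K<\Gamma_J$ be infinite with bounded orbits in $\C\top$. Then the centralizer of $A(K)$ in $\Gamma_J$ has infinite image in $J$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $K$ for which $\dot Z=\dot Z(K)$ is maximal under inclusion. Write $Z=Z(K)$ and $A=A(K)$, and let $\Sigma$ be the stabilizer of $\dot Z$ in $\Gamma_J$.

If $Z$ is an annulus, then $\Sigma$ is virtually the cyclic group $A$. Let $\xi\in K\cap A$ be nontrivial. It is a multitwist about both boundary curves of $\dot Z$.

If $Z$ is not an annulus, then $A$ has trivial centralizer in $\pi_1S$, so its centralizer in $\Gamma_J$ is finite. Hence $\Sigma\to\Mod(\dot Z)$ has finite kernel. By (S4), some $\xi\in K$ is pseudo-Anosov on $\dot Z$. This element is WPD for the action of $\Sigma$ on $\C(\dot Z)$ \cite{BF}.

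In both cases, each nontrivial power of $\xi$ is a Morse element of every finitely generated subgroup of $\Sigma$ that contains it. In the second case this is \cite[Theorem 1]{Sis}, together with \cite{DGO}.

By (H3), after passing to a power, $\xi$ fixes a domain $W$ and is loxodromic on $\C W$. We have $W\ne\top$, so $K'=\Stab(W)$ has bounded orbits in $\C\top$. The reduction system of $K'$ is preserved by $\xi$, so $\dot Z(K')\supset\dot Z$. Thus $A(K')\supset A$, and $K'$ is also a counterexample. By maximality $\dot Z(K')=\dot Z$, so $K'<\Sigma$.

Take $x\in P_W$ and write $\xi^jx=(f_j,e_j)\in F_W\times E_W$. The $f_j$ make linear progress in $\C W$. So all the slices $\{f_j\}\times E_W$ lie in $N_W(R)$ for one $R$, and hence within bounded distance of $K'$. Given $n$, use the unboundedness of $E_W$ to choose $e$ at distance between $n$ and $O(n)$ from each of $e_0,\dots,e_n$. Consider the path
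\[(f_0,e_0)\to(f_0,e)\to(f_1,e)\to\dots\to(f_n,e)\to(f_n,e_n).\]
It has length $O(n)$. It stays a definite multiple of $n$ away from the points $\xi^jx$ with $n/3\le j\le2n/3$. These paths are uniformly close to paths in a single finitely generated subgroup of $K'$ containing $\xi$. A Morse element admits no such linear detours \cite[Proposition 3.24]{DMS}, so we have a contradiction.
\end{proof}

Call a subset of $X$ \emph{$v$--bounded} if it lies within bounded distance of a subset of $X_v$ whose second coordinates have bounded $\ell_v$--diameter.

\begin{proposition}\label{prop:products}
\begin{enumerate}
\item For a maximized HHG structure on $X_v$, the sets $P_U$ with $U\ne\top$ are uniformly $v$--bounded.
\item For a maximized HHG structure on $X$, each $P_U$ with $U\ne\top$ is uniformly $v$--bounded for a unique cone vertex $v=v(U)$. If $U,V\neq\top$ are not transverse, then $v(U)=v(V)$.
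\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be $H_v$ in (1) and $G$ in (2). Take a slice $F_U\times\{e\}$. Since $E_U$ is unbounded, (A7) gives a point $e'$ at uniformly bounded distance from $e$ that differs from it by a large amount in some domain $V\perp U$. So the whole slice lies in $N_V(R)$, for a uniform $R$. The same holds for slices $\{f\}\times E_U$, with some $V\nest U$. Thus each slice lies uniformly close to a coset of one of finitely many infinite groups $K=\Stab(V)$, with $V\ne\top$.

Fix such a $K$. By Lemma \ref{lem:elliptic}, some $h\in J$ of infinite order has a lift centralizing $A=A(K)$. In particular $Z(K)\ne S$. Both $h$ and the image of $K$ preserve $Z(K)$. In case (2), they therefore lie in a common $H_v$ by (R2). In case (1) they lie in $H_v$ by assumption.

Choose $z$ in the convex hull of the limit set of $A$, on no wall except possibly the axis of $A$ when $A$ is cyclic. With that one exception, $u_z$ orients towards the limit set every wall that crosses no axis of an element of $A$. The same holds for all $K$--translates of $u_z$, since $K$ normalizes $A$. Lifts of support curves of $h$ cross no such axis. So any two points of $Ku_z$ form a pair that is short at $v$. Hence the orbits of $K$ are $v$--bounded.

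We have shown that each slice is uniformly bounded with respect to some cone vertex. Any two points of $P_U$ are joined through two slices, so (1) follows.

For (2), note that an unbounded set cannot be both $v$--bounded and $w$--bounded for $v\ne w$, whatever the constants. Indeed, its image in $G$ would be bounded by (R2). Proposition \ref{prop:common}(1), applied at an element $m\in G$ on a geodesic from $v$ to $w$, would then bound its $\ell_m$--diameter.

Parallel slices are at finite Hausdorff distance. So the slices $F_U\times\{e\}$ all have the same cone vertex $v$, and the slices $\{f\}\times E_U$ all have the same cone vertex $w$. If $v\ne w$, then $P_U$ is within bounded distance of both $X_v$ and $X_w$, and hence of a single fiber. This is impossible, since the fiber is hyperbolic and $P_U$ is an undistorted product of two unbounded quasigeodesic spaces. So $P_U$ is uniformly $v$--bounded. The last assertion follows from (H1).
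\end{proof}

\subsection{From the peripheral extensions to $\Gamma$}
Assume that every $\Gamma_H$, $H\in\cH$, is an HHG. Choose maximized structures by Lemma \ref{lem:max}, and translate them by $\Gamma$ to obtain a structure on each $X_v$. Let $\D_v$ be its set of non-maximal domains, $\pi^v_U$ its projections, and $P_U\subset X_v$ its product regions.

Let $\T_v$ be $X_v$ with these regions coned off. It is uniformly hyperbolic by (H2). Put $\D=\bigsqcup_v\D_v$, declaring domains of different cosets to be transverse. Then (A1) holds and there are finitely many $\Gamma$--orbits of domains.

Let $\hat X$ be $X$ with all the $P_U$ coned off. By Proposition \ref{prop:products}(1), we can choose $k$ so that the cone edges of $\T_v$ are $v$--edges of $\E$. We regard $\hat X$ as a subgraph of $\E$.

\begin{lemma}\label{lem:Xhat}
The graph $\hat X$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed path of length $N$ in $\hat X$. By Theorem \ref{thm:E} and Lemma \ref{lem:filling}, it is a sum of $O(N)$ closed paths $c^i$ of bounded length in $\E$. By Lemma \ref{lem:cycles},
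\[c^i=c^i_0+\sum_vc^i_v.\]
Here $c^i_0$ is a cycle in $X$, and $c^i_v$ is a cycle made of the $v$--edges of $c^i$ and edges of $X_v$. The total norm of these cycles is bounded for each $i$.

Put $\gamma_v=\sum_ic^i_v$. After cancellation, its $v$--edges are exactly those of $\gamma$. So $\gamma_v$ is a cycle in $\T_v$, and the norms of the $\gamma_v$ sum to $O(N)$. Fill each $\gamma_v$ in the hyperbolic graph $\T_v$. Together with the $c_0^i$, this expresses $\gamma$ as a sum of $O(N)$ closed paths of bounded length in $\hat X$. Apply Lemma \ref{lem:filling}.
\end{proof}

For $U\in\D_v$ define $r_U=\pi^v_U\circ\Pi_v$.

\begin{lemma}\label{lem:lip}
If $U\in\D_v$, then every edge of $\hat X$ other than a cone edge of $\T_v$ has uniformly bounded image under $r_U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exit}(3), it suffices to bound $\pi_U^v$ on an exit segment. The map $\T_v\to(\U,\ell_v)$ is Lipschitz, so by Lemma \ref{lem:exit}(1) the segment is a uniform quasigeodesic in $\T_v$. Hence only a subsegment of bounded length in $X_v$ comes near $P_U$ in $\T_v$. On that subsegment we use that $\pi^v_U$ is coarsely Lipschitz. On the two remaining pieces we use (A4).
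\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:top} to $\Y=X$. Lemma \ref{lem:lip} shows that the $r_U$ are uniformly coarsely Lipschitz, and Lemma \ref{lem:Xhat} is (T1). For $U\in\D_v$, the map $r_U$ factors through the retraction $\Pi_v$. So (T3) is inherited from $X_v$, and so are (T2) and (T4) for two domains of the same coset. For different cosets, (T2) follows from Lemma \ref{lem:lip}.

For (T4), let $U\in\D_v$ and $V\in\D_w$ with $v\ne w$. Follow a path of length at most $t$ in $\hat X$ from $x$ to $P_U$. Stop at the first vertex $x'$ that lies in some $P_W$ with $W$ not transverse to both $U$ and $V$. By (T2), both $r_U$ and $r_V$ have changed by $O(t+1)$. Suppose that $W$ is not transverse to $U$. Then $W\in\D_v$, so $r_V(P_W)$ is bounded, and $P_W$ comes close to $P_U$. Thus $r_V(x')$ is close to $r_V(P_U)$. The other case is symmetric.

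Suppose that (T5) fails for some $t$, along pairs $x_n,y_n$ whose distance in $X$ tends to infinity. Join them by paths of bounded length in $\hat X$. We pass to subsequences so that each of the finitely many distances considered either stays bounded or tends to infinity. Call an edge of the path \emph{long} if the $X$--distance between its ends tends to infinity. Choose the subsequence, and the paths of bounded length, to minimize the number of long edges. There is at least one, say a cone edge of $\T_{v}$, where $v=v_n$.

Call a vertex of the path \emph{near} if it lies in $X_v$ at bounded $\T_v$--distance from this edge. Let $a_n$ and $b_n$ be the first and last near vertices. Their distance in $X$ tends to infinity, since otherwise we could reduce the number of long edges. By (A7) in $X_v$, there are $U_n\in\D_v$ with $d(r_{U_n}a_n,r_{U_n}b_n)\to\infty$. By (A4), the region $P_{U_n}$ is at bounded $\T_v$--distance from the chosen edge.

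By (T2), an edge with unbounded $r_{U_n}$--image lies in some $P_W$ with $W$ not transverse to $U_n$. Both ends of such an edge are near. So no such edge occurs before $a_n$ or after $b_n$. Hence $d(r_{U_n}x_n,r_{U_n}y_n)\to\infty$, a contradiction.
\end{proof}

\subsection{From $\Gamma$ to the peripheral extensions}
Now assume that $\Gamma$ is an HHG, and give $X$ a maximized structure. Let $\hat X$ be $X$ with its non-maximal product regions coned off. It is hyperbolic by (H2).

Fix $v$ and put $\D_v=\{U\neq\top:v(U)=v\}$, in the notation of Proposition \ref{prop:products}(2). This set has finitely many $\Gamma_v$--orbits, and its members are transverse to all other non-maximal domains. For $U\in\D_v$, let $P'_U$ be the intersection of $X_v$ with a fixed large neighborhood of $P_U$. It is at uniformly bounded Hausdorff distance from $P_U$. Let $\T_v$ be $X_v$ with the sets $P_U'$ coned off.

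\begin{lemma}\label{lem:Tv}
The graph $\T_v$ is hyperbolic.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:shadows} to the natural maps $\phi\colon\T_v\to(\U,\ell_v)$ and $\psi\colon\T_v\to\hat X$. Both are coarsely Lipschitz, the first by Proposition \ref{prop:products}(2). The target of $\phi$ is hyperbolic by Theorem \ref{thm:E}. The tracks are the edges and the exit segments. Hypothesis (1) is Lemma \ref{lem:exit}(1).

For (3), apply $\Pi_v$ to a geodesic of $\hat X$. By Proposition \ref{prop:products}(2), each edge of the geodesic can be replaced by boundedly many edges of $X$ and either one cone edge of $\T_v$ or one $w$--edge with $w\ne v$. Here we take $k$ large. Now use Lemma \ref{lem:exit}(3).

For (2), take long exit segments $\tau$ from $p$ to $q$, based at $m$, and $\tau'$ from $p'$ to $q'$, based at $m'$. Suppose that their $\phi$--images are at Hausdorff distance at most $R$. After reversing $\tau'$ if necessary, $\ell_v(p,p')$ and $\ell_v(q,q')$ are bounded in terms of $R$. By Lemma \ref{lem:exit}(1), the number of $m$--walls of $\tau$ in $W(p,p')\cup W(q,q')$ is also bounded in terms of $R$. All the other $m$--walls of $\tau$ separate $\{p,p'\}$ from $\{q,q'\}$.

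If $\tau$ is long enough, Lemma \ref{lem:exit}(2) now gives $d(m,m')\le K_0$. So both segments are uniform quasigeodesics in the hyperbolic space $(\U,\ell_m)$. The quantity in Lemma \ref{lem:fiber}(5) is large, so they come uniformly close to each other in that space, and hence in $X_v$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:top} to the action of $\Gamma_v$ on $X_v$, with the domains $\D_v$, the sets $P'_U$, and the restrictions $r_U=\pi_U|_{X_v}$. Lemma \ref{lem:Tv} is (T1).

The set $\D_v$ is closed under passing to comparable or orthogonal non-maximal domains. So it contains the containers of its members, and the domains supplied by (A5) for its members. Therefore (A1), (T2), (T3) and (T4) are inherited from $X$.

For (T5), let $x,y\in X_v$ satisfy its hypotheses. Then $d_\top(x,y)$ is bounded in terms of $t$. A non-maximal domain $V\notin\D_v$ is transverse to every $U\in\D_v$, so $\pi_V$ is uniformly bounded on each edge of $\T_v$. Hence $d_V(x,y)$ is also bounded in terms of $t$. By (A7), the points are at bounded distance in $X$, and therefore in $X_v$.
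\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Each infinite peripheral subgroup $H$ has an infinite normal abelian subgroup: either $H$ itself, or its group of multitwists about the multicurve. So $G$ has isolated subsurfaces by Proposition \ref{prop:isolated}.

If $H$ is infinite cyclic, then $\Gamma_H$ is the fundamental group of the mapping torus of a reducible class of infinite order. This is a closed, irreducible, non-geometric $3$--manifold, and its fundamental group is an HHG by \cite{HRSS}. The extension of a multicurve stabilizer is an HHG by \cite{Rus}, and so are its subgroups of finite index. Theorem \ref{thm:main} completes the proof.
\end{proof}

\end{document}
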